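\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Kl}{Kl}
\DeclareMathOperator{\SL}{SL}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\e}{\mathbf{e}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Er}{\mathbb{E}_r}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
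\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}

\title[Kloosterman sign changes with exactly $k$ prime factors]
{Kloosterman sign changes with moduli having a prescribed number of prime factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11L05; Secondary 11N36, 11T23}
\keywords{Kloosterman sums, sign changes, parity problem, bilinear forms, random walks}

\begin{document}

\begin{abstract}
Let $k\ge5$ be fixed. We show that the normalized Kloosterman sum $\Kl(1;n)$
is positive for $\gg X(\log\log X)^{k-3}/\log X$ square-free $n\in(X,2X]$
with exactly $k$ prime factors, and negative for as many. For $k=4$ the same
holds for all $X$ outside a set of logarithmic density zero. Earlier work
gives $\gg X/\log X$ moduli when the number of prime factors is only bounded
above, and $X^{1-\eta}$ moduli with exactly three prime factors. The new
ingredient is a bilinear estimate in which both variables are factors of the
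modulus. It is proved by means of random walks on a graph of Farey fractions.
\end{abstract}

\maketitle

\section{Introduction}

Let
\[
  \Kl(a;n)=\frac1{\sqrt n}\sum_{\substack{b\bmod n\\(b,n)=1}}
  \e\left(\frac{ab+\overline b}{n}\right),
  \qquad \e(y)=e^{2\pi iy},
\]
be the normalized Kloosterman sum. It is real, and Katz's horizontal
Sato--Tate conjecture predicts that $\Kl(1;p)$ is positive for half of the
primes. It is not known that it changes sign infinitely often on the primes.
Fouvry and Michel \cite{FM07} proved that, for each $\sigma\in\{+1,-1\}$,
\begin{equation}\label{eq:known}
  \#\{X<n\le2X:\ \mu^2(n)=1,\ \om(n)\le k,\ \sigma\Kl(1;n)>0\}
  \gg\frac X{\log X}
\end{equation}
with $k=23$. The value of $k$ was reduced to $18$ by Sivak-Fischler
\cite{SF}, to $15$ by Matom\"aki \cite{Mat}, to $10$ and $7$ by Xi
\cite{Xi1,Xi2}, to $6$ by Zhang and Zhong \cite{ZZ}, to $5$ by Xiao
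\cite{Xiao}, and to $4$ by Xiao and Li \cite{XL}. The present record is
$k=3$, due independently to Matom\"aki and Xi \cite{MX} and to Hu, Liu and
Zhang \cite{HLZ}; a further proof by Liu is reported in \cite{LZ}. Drappeau
and Maynard \cite{DM} reached two prime factors under the assumption that
exceptional characters exist.

The bound \eqref{eq:known} does not say how many prime factors the moduli
have. In particular, it is compatible with the sign of $\Kl(1;n)$ being
always $\mu(n)$, which is the form that the parity problem takes here. Li and
Zhong \cite{LZ} recently proved that each sign occurs for at least
$X^{1-\eta}$ products of exactly three primes in $(X,2X]$, for every fixed
$\eta>0$. Their moduli come from configurations of prime values of many linear
forms, and lie in a set of size $O(X/\log^2X)$.

We prescribe the number of prime factors and at the same time obtain more
moduli than \eqref{eq:known} provides.

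\begin{theorem}[Main theorem]\label{thm:main}
For every integer $k\ge4$ there is a constant $c_k>0$ such that, for each
$\sigma\in\{+1,-1\}$, the inequality
\begin{multline*}
  \#\{X<n\le2X:\ \mu^2(n)=1,\ \om(n)=k,\ \sigma\Kl(1;n)\ge c_k\}\\
  \ge c_k\frac{X(\log\log X)^{k-3}}{\log X}
\end{multline*}
holds in the following cases:
\begin{enumerate}
\item[(i)] if $k\ge5$, for all sufficiently large $X$;
\item[(ii)] if $k=4$, for all $X\ge3$ outside a set $\mathcal X$ with
$\int_{\mathcal X\cap[3,Z]}dX/X\ll(\log Z)^{1-c_4}$.
\end{enumerate}
\end{theorem}

For $k=5$ this replaces ``at most five'' by ``exactly five'' in
\cite[Theorem~1.1]{Xiao} and multiplies the count there by $(\log\log X)^2$.
For almost all $X$, part (ii) strengthens \cite{XL} in the same two ways. One
expects each sign to occur for half of the moduli with $k$ prime factors, and
the theorem is within a factor $(\log\log X)^2$ of that order of magnitude.
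We have not been able to remove this factor or to reach $k\le3$. Thus
Theorem~\ref{thm:main} neither implies nor follows from the case $k=3$ of
\eqref{eq:known}, and the case $k=2$ remains open.

Our moduli are $srp_1p_2$. Here $s$ is a product of $k-3$ primes of size
$X^{o(1)}$, the prime $r$ is a small power of $X$, and the primes $p_1,p_2$
are close to $X^{1/2-\delta}$ and $X^{1/2+\delta}$. We detect $p_2$ by a
sieve. The linear sums are covered by the level of distribution $1/2$ of
Fouvry and Michel. The composite numbers left over by the sieve are covered by
a new bilinear estimate, Proposition~\ref{prop:bilinear}, which gives
cancellation in $\sum_r\gamma_r\Kl(1;rm)$ for most $m$ that factor suitably.

To prove it, we remove the largest factor of $m$ by Cauchy's inequality. What
remains is a sum over the edges of a graph of Farey fractions, in which the
Kloosterman sums to large moduli depend only on the vertices. The graph does
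not depend on $r$, and the freedom in $s$ makes its degree a power of
$\log X$. Walks of length about $\log X/\log\log X$ stay in a short interval,
so many of them have the same ends. Along two such walks all denominators are
linear forms in two integers, and Deligne's theorem gives cancellation in the
average over $r$ for all but very few values of these integers. We never need
to know that a given set of linear forms takes prime values.

Several ideas come from earlier work. The first use of Cauchy's inequality is
that of \cite[Proposition~7.2]{FM07}. Li and Zhong \cite[Section~2]{LZ}
observed that, once a common multiple of the small primes is fixed, the factors
at the large primes become functions on the vertices of a graph defined by
determinants, while the factor at the small prime labels the edges. Theirs is
the closest earlier argument to ours. Long walks on graphs built from small
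primes appear in \cite{HR,OAI}, and Cauchy's inequality followed by a count of
walks is also used to refute random parity constraints \cite{AOW}. The use of
$8/(3\pi)<1$ at the boundary of the linear range follows \cite{DM}, and the
lower bound for $|\Kl(1;n)|$ follows Michel \cite{Michel}.

Section~\ref{sec:known} collects the estimates taken from the literature.
Section~\ref{sec:graphs} turns the bilinear sum into a sum over graphs, and
Section~\ref{sec:walks} estimates it. The theorem is deduced in
Section~\ref{sec:sieve}.

\section{Notation and known estimates}\label{sec:known}

Fix $k\ge4$ and a smooth function $0\le g\le1$, supported in $(1,2)$ and not
identically zero. Its Mellin transform $\widehat g(i\tau)$ decays rapidly as
$|\tau|\to\infty$. Fix also
\[
  0<\delta\le10^{-12},\qquad \theta=\delta^{20},\qquad \eps=\theta^3 .
\]
The parameter $x$ is large in terms of $k$ and $\delta$, and
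\[
  \cL=\log x,\qquad z=x^\theta,\qquad
  \cN=\{n\ge1:\ \mu^2(n)=1,\ P^-(n)>z\},
\]
where $P^-(n)$ is the least prime factor of $n$ and $P^-(1)=\infty$. We write
$n\sim N$ for $N<n\le2N$. The letters $\ell$ and $r$ denote primes, but $p$
and $q$ need not. Implied constants may depend on $k$, $g$ and $\delta$, except
that those in $\ll_k$ and $O_k$ are independent of $\delta$.

Put $K(n)=\mu^2(n)\Kl(1;n)$. For square-free $m$, put
$K_m(u)=\Kl(\overline u^2;m)$ if $(u,m)=1$, and $K_m(u)=0$ otherwise. For
coprime square-free $m,n$, the Chinese remainder theorem and Weil's bound give
\begin{equation}\label{eq:mult}
\begin{gathered}
  K(mn)=K_m(n)K_n(m),\qquad K_{mn}(u)=K_m(un)K_n(um),\\
  |K_m(u)|\le2^{\om(m)}.
\end{gathered}
\end{equation}
We shall also use the standard bound
\begin{equation}\label{eq:mean}
  \sum_{\substack{n\le N\\P^-(n)>Z}}\mu^2(n)A^{\om(n)}
  \ll\frac N{\log N}\left(\frac{\log N}{\log Z}\right)^A
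\end{equation}
for $N\ge2$, $1<Z\le N$ and $0<A\le12$, with an absolute constant; see
\cite[Theorem~III.3.5]{Ten}.

\begin{proposition}[Level of distribution]\label{prop:level}
For every $A>0$,
\[
  \sum_{d\le X^{1/2-\eps}}3^{\om(d)}
  \Bigl|\sum_{d\mid n}g\left(\frac nX\right)K(n)\Bigr|
  \ll_A\frac X{(\log X)^A}.
\]
\end{proposition}

\begin{proof}
This is contained in \cite[Lemma~9]{Xi1}, which rests on
\cite[Proposition~2.1]{FM07}; see also \cite[Corollary~3.2]{DM}.
\end{proof}

\begin{proposition}[Vertical estimates]\label{prop:vertical}
As $\ell\to\infty$,
\begin{equation}\label{eq:absmean}
  \frac1{\ell-1}\sum_{u\bmod\ell}|K_\ell(u)|\longrightarrow\frac8{3\pi}<0.9 .
\end{equation}
Let $U_j$ be the Chebyshev polynomial of the second kind of degree $j\ge1$. If
$\ell\nmid a$, $M,N\ge1$ and $|\alpha_m|,|\beta_n|\le1$, then
\begin{multline}\label{eq:vertbil}
  \sum_{\substack{m\sim M,\ n\sim N\\ \ell\nmid mn}}
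  \alpha_m\beta_nU_j\left(\tfrac12K_\ell(amn)\right)\\
  \ll_j MN\left(\ell^{-1/4}+M^{-1/2}+\ell^{1/4}(\log\ell)^{1/2}N^{-1/2}\right).
\end{multline}
\end{proposition}

\begin{proof}
See \cite[equation~(3.4)]{FM03} for \eqref{eq:absmean} and
\cite[Theorem~1.17]{FKM14} for \eqref{eq:vertbil}.
\end{proof}

The last estimate is of a standard type \cite{FKM15}. We give the proof because
the number of factors will be unbounded.

\begin{lemma}[Sums of products]\label{lem:products}
Let $\ell\ge5$, and let $G_1,\dots,G_J$ be square-free polynomials over
$\F_\ell$ of degree $1$ or $2$. Suppose that $G_i\ne\pm G_1$ for all $i\ge2$.
Then, for every integer $b$,
\[
  \Bigl|\sum_{u\bmod\ell}\e\left(\frac{bu}\ell\right)
  \prod_{i=1}^JK_\ell(G_i(u))\Bigr|\le4J\,2^J\sqrt\ell .
\]
\end{lemma}

\begin{proof}
The normalized Kloosterman sheaf on $\mathbb G_m$ is lisse of rank two and pure
of weight zero, with trace function $-\Kl(\,\cdot\,;\ell)$ and geometric
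monodromy group $\SL_2$. It is tame at $0$. On its pull-back by $y\mapsto y^2$,
wild inertia at $\infty$ acts through the Artin--Schreier characters attached
to $\pm2y$. For these facts see
\cite[Theorem~4.1.1, (10.4.5) and Theorem~11.1]{Katz88}.

Let $\cF_i$ be the pull-back of this sheaf by $G_i^{-2}$, and let
$\mathcal U\subset\mathbb A^1$ be the open set where no $G_i$ vanishes. Our
summand is zero outside $\mathcal U$. Since $\SL_2$ is connected, it is the
geometric monodromy group of $\cF_i$. The sheaf $\cF_i$ is wildly ramified
exactly at the zeros of $G_i$, where wild inertia acts through the characters
attached to $\pm2/G_i$. These have slope one.

Suppose that $\cF_i$ is geometrically a twist of $\cF_1$ by a sheaf of rank
one. Taking determinants shows that the twist has order at most two, so it is
tame. Then $G_i$ and $G_1$ have the same zeros, and hence $G_i=cG_1$. Comparing
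the characters at a zero gives $c=\pm1$, so that $i=1$.

Choose one sheaf from each twist class among the $\cF_i$. By the
Goursat--Kolchin--Ribet criterion \cite[Proposition~1.8.2]{Katz90}, the
geometric monodromy group of their direct sum is a product of copies of
$\SL_2$. This remains true on a finite cover which trivializes all the twists
and the Artin--Schreier sheaf attached to $bu$. The copy belonging to $\cF_1$
acts on the tensor product of all our sheaves as a multiple of the standard
representation. Hence this tensor product has $H^2_c=0$ on $\mathcal U$. It has
rank $2^J$, at most $2J+1$ singular points, and all slopes at most one. The
Euler--Poincar\'e formula gives $\dim H^1_c\le4J\,2^J$, and Deligne's theorem
completes the proof.
\end{proof}

\section{The bilinear sum and its graphs}\label{sec:graphs}

The following data are fixed in this section and the next. Let
\begin{equation}\label{eq:sizes}
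  x^\eps\le R\le x^{2\eps},\qquad x^{1/4}\le Q\le x,\qquad
  1\le W\le Qx^{-\sqrt\delta}.
\end{equation}
Let $\cQ$ be the set of $q\in\cN$ with $q\sim Q$. Let $\cW$ be the set of
$w\in\cN$ with $w\sim W$, where $w$ is required to be prime if $W>x^{1/20}$.
Let $\cP$ be a non-empty subset of $\cN$ such that
\begin{equation}\label{eq:P}
  p\ge Qx^\eps,\qquad x^\eps\le WQ/p\le x^{3\delta}\qquad(p\in\cP).
\end{equation}
Let $\cB$ be a set of $B$ square-free integers with at most $k$ prime factors
each, and let $L$ be the square of their least common multiple. We assume that,
for some $\lambda>0$,
\begin{equation}\label{eq:B}
  B\le\cL^2,\qquad L\le\exp(\cL^{0.99}),\qquad
  \sum_{p\in\cP}\frac1p\le\lambda,\qquad \lambda B^2\ge\cL^{1.7}.
\end{equation}
Write $\Er$ for the average over the primes $r\sim R$. These satisfy $L<r<z$.
For coefficients $|\gamma_r|\le1$, define
\begin{equation}\label{eq:T}
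  T=\sum_{s\in\cB}\sum_{p\in\cP}\sum_{w\in\cW}\sum_{q\in\cQ}
  \frac1p\,\bigl|\Er\gamma_rK(rspwq)\bigr|.
\end{equation}
By \eqref{eq:mean} we have $\#\cW\ll W/\cL$ and $\#\cQ\ll Q/\cL$. The trivial
bound is therefore $T\ll\lambda M$, where
\begin{equation}\label{eq:M}
  M=BWQ\cL^{-2},\qquad\text{so that}\qquad \lambda M^2\ge(WQ)^2\cL^{-2.3}.
\end{equation}
Our aim is to save a power of $\cL$.

We may assume that the $\gamma_r$ are real. Replace the absolute value in
\eqref{eq:T} by a factor $b(p,s,w,q)\in\{0,\pm1\}$ which vanishes unless $pwq$
is square-free. By \eqref{eq:mult},
\[
  T=\Er\gamma_r\sum_{p\in\cP}\frac1p\sum_{u\bmod p}K_p(ru)
  \sum_{swq\equiv u\bmod p}b(p,s,w,q)K_{rswq}(p).
\]
By a \emph{solution} we mean a tuple $e=(p,s,w,q,s',w',q')$, with entries in
the respective sets, such that $pwq$ and $pw'q'$ are square-free and
\begin{equation}\label{eq:h}
  swq-s'w'q'=hp
\end{equation}
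for an integer $h$. Cauchy's inequality in $(r,p,u)$ gives
\begin{equation}\label{eq:cauchy}
  T^2\ll\lambda\sum_e b(e)\,\Er K_{rswq}(p)K_{rs'w'q'}(p),
\end{equation}
where $e$ runs over the solutions and $b(e)\in\{0,\pm1\}$ does not depend on
$r$. Every term is $O(1)$. Call a solution \emph{regular} if
$|h|>x^{\eps/2}$ and $(wq,w'q')=1$.

\begin{lemma}[Counting solutions]\label{lem:count}
There are $O(\lambda M^2)$ solutions, and all but $O((WQ)^2x^{-\eps/3})$ of
them are regular.
\end{lemma}

\begin{proof}
Put $C(\alpha)=\sum_{s,w,q}\e(\alpha swq)$. The number of solutions is at most
\[
  \sum_{p\in\cP}\frac1p\sum_{a\bmod p}|C(a/p)|^2 .
\]
The terms $a=0$ contribute $O(\lambda M^2)$. Any other $a/p$ has reduced
denominator $f\in(z,WQx^{-\eps}]$, and the sum of $1/p$ over the multiples
$p\in\cP$ of $f$ is $O(\cL/f)$. By the additive large sieve, the denominators
$f\sim F$ contribute at most
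\[
  x^{o(1)}F^{-1}(F^2+WQ)WQ\le(WQ)^2x^{-\eps+o(1)}.
\]
In view of \eqref{eq:M}, this proves the first claim.

If $|h|\le x^{\eps/2}$, there are at most $(WQ)^2x^{-\eps/2+o(1)}$ choices of
$(h,p,s,w,q)$, and each leaves $x^{o(1)}$ choices of $(s',w',q')$. If $wq$ and
$w'q'$ share a prime, then that prime exceeds $z$. There are then at most
$(WQ)^2x^{o(1)}/z$ choices of $(s,w,q,s',w',q')$, and for $h\ne0$ each leaves
$x^{o(1)}$ choices of $p$.
\end{proof}

For each coprime pair $w,w'\in\cW$ we form a bipartite graph $G_{w,w'}$. Each
side is a copy of the set of reduced fractions $a/q$ modulo $1$ with
$q\in\cQ$. The edges are the regular solutions with the given $w,w'$. Such a
solution $e$ joins the left vertex $\xi_e=a/q$ to the right vertex
$\xi'_e=a'/q'$, where
\begin{equation}\label{eq:ends}
  ap\equiv w'L/s\pmod q,\qquad a'p\equiv wL/s'\pmod{q'}.
\end{equation}
Then $swp\equiv ww'L\overline a\pmod q$ and
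$s'w'p\equiv ww'L\overline{a'}\pmod{q'}$. So \eqref{eq:mult} gives
\begin{equation}\label{eq:factor}
  K_{rswq}(p)K_{rs'w'q'}(p)=f_r(\xi_e)f_r(\xi'_e)\psi_r(e),
\end{equation}
where
\[
  f_r(a/q)=K_q(rww'L\overline a),\qquad
  \psi_r(e)=K_{rsw}(pq)K_{rs'w'}(pq').
\]
Of $f_r$ we shall use only that it is bounded.

Next we compare $G_{w,w'}$ with a graph in which no sifting conditions occur.
Let $v,v'\in\Z^2$ be primitive. A \emph{link} between the left vector $v$ and
the right vector $v'$ is a triple $(s,s',h)$ with $s,s'\in\cB$,
$(s,s')\mid h$, $0<|h|\le H:=\min(W,x^{4\delta})$, and
\begin{equation}\label{eq:link}
  \det(v,v')=-\frac{hL}{ss'},\qquad swv\equiv s'w'v'\pmod h.
\end{equation}
Links are preserved by the action of $\SL_2(\Z)$. A \emph{lift} of a vertex
$\xi$ is a primitive vector $(a,q)$ with $q>0$ and $a/q\equiv\xi\pmod 1$.

\begin{lemma}[Lifting edges]\label{lem:lift}
Let $e$ be an edge. For each lift of one end of $e$ there is a unique lift of
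the other end such that the triple $(s,s',h)$ of $e$ is a link between them.
Moreover, $G_{w,w'}$ has no multiple edges.
\end{lemma}

\begin{proof}
The conditions on $h$ alone follow from \eqref{eq:P} and \eqref{eq:h}, as
$L=x^{o(1)}$ and $(p,L)=1$. By \eqref{eq:h} and \eqref{eq:ends}, the integer
$aq'-a'q$ is congruent to $-hL/(ss')$ modulo both $q$ and $q'$. Since
$(q,q')=1$, each representative $a$ determines a unique representative $a'$ for
which equality holds, and conversely. For this choice,
\[
  q(swa-s'w'a')=h(ap-w'L/s).
\]
The last bracket is divisible by $q$, so $h\mid swa-s'w'a'$. Together with
\eqref{eq:h}, this is the congruence in \eqref{eq:link}.

Let a second edge, with entries $\tilde p,\tilde s,\tilde s',\tilde h$, have the
same ends. Then $hL/(ss')$ and $\tilde hL/(\tilde s\tilde s')$ are congruent
modulo $qq'$, and hence equal because $2HL<Q^2$. It follows that
$(h,\tilde h)\ge|h|/L>L$. On the other hand, $(h,\tilde h)$ divides
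$s\tilde s'-\tilde ss'$, by \eqref{eq:h} and $(wq,w'q')=1$. So this difference
vanishes, and $(\tilde s,\tilde s')$ is a rational multiple $\rho(s,s')$. Then
$\tilde h=\rho^2h$ and $\tilde h\tilde p=\rho hp$, whence
$\tilde s\tilde p=sp$. As $p,\tilde p\in\cN$ and $s,\tilde s<z$, we get
$\rho=1$, and the edges coincide.
\end{proof}

For a vertex $\xi$, let $\nu(\xi)$ be the number of links between a lift of
$\xi$ and the vectors on the other side whose second coordinate lies in
$(Q,2Q]$. This does not depend on the lift, and $\deg\xi\le\nu(\xi)$.

\begin{lemma}[Pruning]\label{lem:prune}
By deleting vertices, and $O(\lambda M^2\cL^{-0.1})$ edges in total, we can
reduce every $G_{w,w'}$ either to the empty graph or to a graph with at least
$Q^2\cL^{-3}$ edges in which every vertex satisfies
\begin{equation}\label{eq:degrees}
  \cL^{0.6}\le\deg\xi\le\nu(\xi)\le\cL^{14}.
\end{equation}
\end{lemma}

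\begin{proof}
Fix a lift $v$ of a left vertex $\xi$, and fix $s,s'$. For each $h$, the first
condition in \eqref{eq:link} determines $v'$ modulo $v$. So there is at most one
$v'$ with second coordinate in $(Q,2Q]$, and it does not depend on $w,w'$. The
second condition then confines $(w,w')$ to a lattice. The index of this lattice
is the order of the subgroup of $(\Z/h\Z)^2$ generated by $sv$ and $s'v'$. It is
divisible by $|h|/(h,s)$ and by $|h|/(h,s')$, and hence by $h^*=|h|/(s,s')$.
For two values $h_1,h_2$, the intersection of the lattices has index at least
$[h_1^*,h_2^*]$.

A lattice of index $I$ has $O(1+W^2/I)$ points with coprime coordinates in
$[1,2W]^2$. Indeed, if they are ordered by slope, consecutive points span with
the origin non-overlapping triangles of area at least $I/2$. Applying Cauchy's
inequality in $(s,s')$ and using $H\le W$, we obtain
\[
  \sum_{w,w'}\nu(\xi)^2
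  \ll B^4\sum_{h_1^*,h_2^*\le H}\left(1+\frac{W^2}{[h_1^*,h_2^*]}\right)
  \ll W^2\cL^{11}.
\]
The same holds for right vertices. There are $O(Q^2)$ fractions, so deleting
the vertices with $\nu(\xi)>\cL^{14}$ removes $O((WQ)^2\cL^{-3})$ edges in
total.

Now delete vertices of degree less than $\cL^{0.6}$, one at a time, until none
is left. The graphs have $O((WQ)^2\cL^{-3})$ vertices altogether, so this
removes $O((WQ)^2\cL^{-2.4})$ edges. Finally, discard the graphs with fewer
than $Q^2\cL^{-3}$ edges. The lemma follows from \eqref{eq:M}.
\end{proof}

\section{Random walks and the new bilinear estimate}\label{sec:walks}

Fix $w,w'$ for which the pruned graph is non-empty, and let $E$ be its set of
edges. Put $Y=x^{5\delta}$, and let $t$ be the least even integer with
$\cL^t\ge Y^{150}$. Thus
\begin{equation}\label{eq:t}
  t=(750\delta+o(1))\frac{\cL}{\log\cL},
  \qquad C^t=x^{o(1)}\quad\text{for every fixed }C>0.
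\end{equation}

Consider the simple random walk on the pruned graph, started from its
stationary distribution $\pi(\xi)=\deg\xi/(2\#E)$. Write $P(\Omega)$ for the
probability of a walk $\Omega$ of length $t$ given its first vertex, and
$P^t(\xi,\xi')$ for the $t$-step transition probability. A \emph{double walk}
is a pair $(\Omega,\Omega')$ of walks of length $t$ with the same first vertex
$\xi_0$ and the same last vertex $\xi_t$. We denote its edges by
$e_1,\dots,e_{2t}$ and give it the probability
\begin{equation}\label{eq:law}
  \mathbf P(\Omega,\Omega')
  =\pi(\xi_0)\frac{P(\Omega)P(\Omega')}{P^t(\xi_0,\xi_t)}.
\end{equation}
In other words, the two walks are independent given their ends. By
Lemma~\ref{lem:prune},
\begin{equation}\label{eq:atom}
  \mathbf P(\Omega,\Omega')\le\pi(\xi_0)\le\cL^{17}Q^{-2}.
\end{equation}

Let $v_0=(a_0,m)$ be the lift of $\xi_0$ with $0\le a_0<m$. Choose
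$v^*=(a^*,n)$ with $\det(v_0,v^*)=1$ and $1\le n\le m$. We call
$(m,n)\in[1,2Q]^2$ the \emph{base} of the double walk. By Lemma~\ref{lem:lift},
every walk from $\xi_0$ lifts to a sequence of vectors starting at $v_0$. Write
each of these as $(a,q)=\alpha v_0+\beta v^*$. One step changes $a/q$ by at most
$HL/Q^2$, so $|\beta|=|a_0q-am|\le4tHL$. Also $q=\alpha m+\beta n$ gives
$|\alpha|\le|\beta|+2$. Hence
\begin{equation}\label{eq:local}
  |\alpha|,|\beta|\le Y .
\end{equation}
The \emph{pattern} of a double walk consists of the side of $\xi_0$, the pairs
$(\alpha,\beta)$ of its successive vertices, and the triples $(s_j,s'_j,h_j)$
of its edges. By \eqref{eq:h}, a double walk is determined by its pattern and
its base.

\begin{lemma}[Counting patterns]\label{lem:patterns}
There are at most $Y^{4205}$ patterns.
\end{lemma}

\begin{proof}
Let $\cV$ be the set of primitive $(\alpha,\beta)\in[-Y,Y]^2$ with
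$\alpha m+\beta n\sim Q$. It is determined by the position of $(m,n)$ relative
to $O(Y^2)$ fixed lines, so there are $O(Y^4)$ possibilities for $\cV$.

The map $(\alpha,\beta)\mapsto\alpha v_0+\beta v^*$ lies in $\SL_2(\Z)$, and so
it preserves links. A pattern is therefore a pair of chains of $t$ links inside
$\cV$, both starting at $(1,0)$. By \eqref{eq:degrees}, each vector that occurs
has at most $\cL^{14}$ links into $\cV$. For given $\cV$ there are thus at most
$2\cL^{28t}\le2Y^{4200}\cL^{56}$ patterns.
\end{proof}

To each step of a double walk we attach the unordered pair of fractions modulo
$1$ at its two ends, forgetting their sides. Call the double walk
\emph{degenerate} if no pair is attached to exactly one of the $2t$ steps.

\begin{lemma}[Degenerate double walks]\label{lem:degenerate}
A double walk is degenerate with probability $O(Y^{-1})$.
\end{lemma}

\begin{proof}
By \eqref{eq:local}, only $O(Y^2)$ vertices can be reached from $\xi_0$ in $t$
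steps. So the event $P^t(\xi_0,\xi_t)<Y^{-3}$ has probability $O(Y^{-1})$.
Outside this event, \eqref{eq:law} is at most
$Y^3\pi(\xi_0)P(\Omega)P(\Omega')$. It is therefore enough to show that two
independent walks from a given $\xi_0$ have the property defining degeneracy
with probability at most $Y^{-4}$.

Run the first walk and then the second, listing the fractions as they are
visited. Call a step \emph{special} if
\begin{enumerate}
\item[(a)] it moves to a fraction already listed at least $\sqrt t$ times, or
\item[(b)] it repeats an earlier pair and leaves a fraction listed at most
$\sqrt t+1$ times so far.
\end{enumerate}
At any moment at most $2\sqrt t+1$ destinations satisfy (a), and at most
$2\sqrt t+2$ satisfy (b). Different edges at a vertex lead to different
fractions, by Lemma~\ref{lem:lift}. Given the past, a step is therefore special
with probability at most $5\sqrt t\,\cL^{-0.6}\le\cL^{-0.1}$.

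In the degenerate case at least $t$ steps repeat an earlier pair. If such a step
is not special and is not the first step of the second walk, then the preceding
step satisfies (a). Hence at least $(t-1)/2\ge t/3$ steps are special. This has
probability at most $4^t\cL^{-t/30}\le Y^{-5}x^{o(1)}$.
\end{proof}

Now fix a pattern. Let $\bq_j$ and $\bq'_j$ be the linear forms
$\alpha m+\beta n$ belonging to the left and right ends of $e_j$, and put
\[
  \bp_j=(s_jw\bq_j-s'_jw'\bq'_j)/h_j .
\]
By \eqref{eq:link}, the form $\bp_j$ has integer coefficients, and
\begin{equation}\label{eq:dets}
  \det(\bq_j,\bp_j)=w'L/s_j,\qquad \det(\bq'_j,\bp_j)=wL/s'_j .
\end{equation}
For all $(m,n)\in\Z^2$, define
\[
  \Psi_r(m,n)=\prod_{j=1}^{2t}K_{rs_jw}(\bp_j\bq_j)K_{rs'_jw'}(\bp_j\bq'_j).
\]
This is at most $x^{o(1)}$ in absolute value, by \eqref{eq:t}. At the base of a
double walk with the given pattern it equals $\prod_j\psi_r(e_j)$.

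\begin{lemma}[Cancellation for almost all bases]\label{lem:bases}
For the pattern of a non-degenerate double walk, we have
$|\Er\Psi_r(m,n)|\le R^{-1/4}$ for all but at most $Q^2Y^{-4400}$ integer
points $(m,n)\in[1,2Q]^2$.
\end{lemma}

\begin{proof}
Renumber the steps so that the pair attached to $e_1$ occurs only once. Put
$F_j=s_jw\bp_j\bq_j$ and $F'_j=s'_jw'\bp_j\bq'_j$. We claim that
\begin{enumerate}
\item[(A)] $F_1\ne\pm F_j$ for $j\ne1$, and $F_1\ne\pm F'_j$ for all $j$;
\item[(B)] $\bq_1\bq'_1$ is not proportional to $\bq_j\bq'_j$ for $j\ne1$.
\end{enumerate}
At the base of the given double walk, the linear forms take the positive values
$p_j,q_j,q'_j$ belonging to $e_j$. The forms $\bq_j,\bq'_j$ are primitive. So is
$\bp_j$, because its content divides $p_j$ and, by \eqref{eq:dets}, also $L$.
Proportional forms among these are therefore equal, and (B) follows.

The contents of $F_j$ and $F'_j$ are $s_jw$ and $s'_jw'$, which gives the second
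part of (A). Suppose that $F_1=\pm F_j$. Then $s_1=s_j$ and
$\{p_1,q_1\}=\{p_j,q_j\}$, so $p_1=p_j$ and $q_1=q_j$ by \eqref{eq:P}. Now
\eqref{eq:h} gives $s'_1q'_1\equiv s'_jq'_j\pmod{p_1}$. Both sides are less than
$p_1$, so they are equal. Hence $e_j=e_1$, and $j=1$. This proves (A).

Let $\kappa$ be the least integer with $R^\kappa\ge Y^{9000}$. Then
$\kappa\ll1$ and $R^\kappa\le Y^{9001}\le x^{\sqrt\delta/20}$. By Markov's
inequality, it suffices to prove that
\begin{equation}\label{eq:moment}
  \sum_{m,n\le2Q}\bigl(\Er\Psi_r(m,n)\bigr)^{2\kappa}
  \le Q^2R^{-\kappa}x^{o(1)}.
\end{equation}
The left side is the average, over primes $r_1,\dots,r_{2\kappa}\sim R$, of
\[
  \Sigma=\sum_{m,n\le2Q}\prod_{i=1}^{2\kappa}\Psi_{r_i}(m,n).
\]
By \eqref{eq:mult}, $\Psi_r$ is the product of the three functions
\begin{equation}\label{eq:three}
  \prod_jK_r(F_j)K_r(F'_j),\qquad
  \prod_jK_w(rs_j\bp_j\bq_j),\qquad
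  \prod_jK_{w'}(rs'_j\bp_j\bq'_j),
\end{equation}
of periods $r$, $w$ and $w'$, and of a function of period $L$. All four are at
most $x^{o(1)}$ in size. Put $N=Lr_1\cdots r_{2\kappa}\le x^{\sqrt\delta/5}$.

\smallskip
\emph{Case 1: $W\le x^{1/20}$.} The summand of $\Sigma$ has period
$Nww'\le x^{1/8}$. Up to an admissible error $Qx^{1/8+o(1)}$, the sum $\Sigma$
is $4Q^2$ times the mean value of its summand, and this mean value factors by
the Chinese remainder theorem.

The coefficients of $F_j,F'_j$ are at most $x^{O(1)}$, so (A) remains true
modulo $r$ for all but $O(t)$ primes $r\sim R$. Call an index $i$ \emph{good}
if $r_i$ is not one of these exceptions and occurs only once in the tuple. By
\eqref{eq:dets}, each of $F_j,F'_j$ is a product of two independent linear forms
modulo $r_i$. For $r_i\nmid n$ it is thus a square-free polynomial in $m$ of
degree $1$ or $2$. Lemma~\ref{lem:products} shows that the factor of the mean
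value at a good $r_i$ is at most $R^{-1/2}x^{o(1)}$. There are at most
$R^{u+(2\kappa-u)/2}x^{o(1)}$ tuples with exactly $u$ good indices, out of
$R^{2\kappa}x^{o(1)}$ in all, and for each of them the mean value is at most
$R^{-u/2}x^{o(1)}$. This gives \eqref{eq:moment}.

\smallskip
\emph{Case 2: $W>x^{1/20}$.} Now $w$ and $w'$ are primes. The tuples in which
every prime is repeated form a proportion at most $R^{-\kappa}x^{o(1)}$ of all
tuples. We may therefore assume that $r_1$ occurs only once.

Since $0<|h_j|<w$, we have
\[
  r_is_j\bp_j\bq_j\equiv-r_is_js'_jw'\overline{h_j}\,\bq_j\bq'_j\pmod w .
\]
As $w>8Y^4$, the forms $\bq_j,\bq'_j$ stay independent modulo $w$, and (B)
stays true modulo $w$. Also $r_i\not\equiv\pm r_1\pmod w$ for $i\ne1$. For
$w\nmid n$, Lemma~\ref{lem:products} thus applies in the variable $m$ to the
product over $i$ of the second functions in \eqref{eq:three}, with
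$G_1=r_1s_1\bp_1\bq_1$. The same argument applies to $w'$.

Hence, for $(n,ww')=1$, the part of the summand with period $ww'$ has all its
additively twisted complete sums in $m$ bounded by $Wx^{o(1)}$. Split $m$ into
classes modulo $N$ and complete the sums modulo $ww'$. Estimating the remaining
$n$ trivially, we find
\[
  |\Sigma|\le x^{o(1)}Q\left(\frac QW+NW\right)\le Q^2x^{-\sqrt\delta/2},
\]
by \eqref{eq:sizes}. This gives \eqref{eq:moment} again.
\end{proof}

\begin{proposition}[New bilinear bound]\label{prop:bilinear}
Under the assumptions \eqref{eq:sizes}--\eqref{eq:B}, and uniformly in
$|\gamma_r|\le1$,
\[
  T\ll\lambda BWQ\,\cL^{-2-\eps/2}.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:cauchy}, \eqref{eq:factor} and Lemmas~\ref{lem:count} and
\ref{lem:prune}, it suffices to show for each pruned graph that
\begin{equation}\label{eq:goal}
  \Theta:=\frac1{\#E}\,\Er\sum_{e\in E}b(e)\psi_r(e)f_r(\xi_e)f_r(\xi'_e)
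  \ll\cL^{-\eps}.
\end{equation}
After dividing by a constant, we may assume that $|f_r|\le1$. The operator
\[
  (A_r\phi)(\xi)=\frac1{\deg\xi}
  \sum_{e\text{ joining }\xi\text{ to }\xi'}b(e)\psi_r(e)\phi(\xi')
\]
is self-adjoint on $L^2(\pi)$, and $\Theta=\Er\langle A_rf_r,f_r\rangle$. Let
$\mathbf E$ denote expectation with respect to \eqref{eq:law}. Since $t$ is
even, the spectral theorem and H\"older's inequality give
\[
  \langle A_rf_r,f_r\rangle^t\le\langle A_r^tf_r,f_r\rangle
  =\mathbf E\Bigl[f_r(\xi_0)f_r(\xi_t)\prod_{j=1}^tb(e_j)\psi_r(e_j)\Bigr].
\]
Condition on $(\xi_0,\xi_t)$ and apply Cauchy's inequality. This removes $f_r$
and gives
\[
  \langle A_rf_r,f_r\rangle^{2t}\le\mathbf E\prod_{j=1}^{2t}b(e_j)\psi_r(e_j).
\]
Neither the law \eqref{eq:law} nor $b(e)$ depends on $r$. Averaging over $r$,
we therefore obtain
\[
  \Theta^{2t}\le\mathbf E\,\Bigl|\Er\prod_{j=1}^{2t}\psi_r(e_j)\Bigr|.
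\]
The inner average is always at most $x^{o(1)}$. By Lemma~\ref{lem:bases}, it is
at most $R^{-1/4}$ unless the double walk is degenerate or its base is
exceptional for its pattern. By Lemmas~\ref{lem:patterns}--\ref{lem:bases} and
\eqref{eq:atom}, this happens with probability
\[
  \ll Y^{-1}+Y^{4205}\cdot Q^2Y^{-4400}\cdot\cL^{17}Q^{-2}\ll Y^{-1}.
\]
Hence $\Theta^{2t}\le x^{-\eps/5}$, and \eqref{eq:goal} follows from
\eqref{eq:t}.
\end{proof}

\section{Closing the sieve}\label{sec:sieve}

Throughout this section $x\le X\le x^{1+\eps}$. For $0\le i\le k-3$, put
$a_i=\lfloor\cL^{(k+i)/(40k)}\rfloor$. Let $\cD$ be the set of products
$d=srp_1$, where $s=s_1\cdots s_{k-3}$ and $s_i,r,p_1$ are primes with
\[
  2^{a_{i-1}}<s_i\le2^{a_i},\qquad x^\eps<r\le x^{2\eps},\qquad
  x^{1/2-\delta}<p_1\le x^{1/2-\delta+\eps}.
\]
Mertens' theorem gives
\begin{equation}\label{eq:V}
  V:=\sum_{d\in\cD}\frac1d\asymp\sum_s\frac1s\asymp(\log\cL)^{k-3}.
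\end{equation}
We sift the sequence
\[
  \cA(n)=\sum_{d\in\cD}g\left(\frac{dn}X\right)K(dn).
\]
Whenever $g(dn/X)\ne0$, we have
\begin{equation}\label{eq:ranges}
  x^{1/2+\delta-4\eps}\le n\le x^{1/2+\delta},\qquad
  x^{2\delta-5\eps}\le n/p_1\le x^{2\delta}.
\end{equation}
In particular, as $n=p_2$ runs over the primes, the integers $dp_2$ that occur
are distinct and square-free, with exactly $k$ prime factors. By the prime
number theorem,
\[
  \cM:=\sum_{d\in\cD}\sum_{p_2}g\left(\frac{dp_2}X\right)
  \asymp\frac{VX}{\cL},
\]
with constants depending only on $g$.

\begin{lemma}[The absolute moment]\label{lem:absolute}
With $\eta=(2k)^{-k}$, we have
\[
  \sum_{d\in\cD}\sum_{p_2}g\left(\frac{dp_2}X\right)|K(dp_2)|
  \ge\frac\eta2\,\cM .
\]
\end{lemma}

\begin{proof}
Give $dp_2$ the probability $g(dp_2/X)/\cM$, and let $\ell$ be one of the $k$
prime variables. To estimate the mean of $U_j(\frac12K_\ell(dp_2/\ell))$, split
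all variables into dyadic ranges and remove $g$ by Mellin inversion. Then apply
\eqref{eq:vertbil} to the variables $(r,p_1)$ if $\ell=p_2$, to $(r,p_2)$ if
$\ell=p_1$, and to $(p_1,p_2)$ otherwise. In each case the saving exceeds every
power of $\cL$.

By Weyl's criterion, the law of $K_\ell(dp_2/\ell)$ tends to the Sato--Tate law
on $[-2,2]$, whose density is at most $1/\pi$. So
$|K_\ell(dp_2/\ell)|\le1/(2k)$ with probability at most $1/(\pi k)+o(1)$. With
probability at least $1/2$ this happens for none of the $k$ primes, and then
$|K(dp_2)|\ge\eta$ by \eqref{eq:mult}.
\end{proof}

We turn to the signed sum $\sum_{p_2}\cA(p_2)$. Put
\[
  j_0=\lceil\log^2(1/\theta)\rceil,\qquad U=x^\delta z^{-j_0-100},\qquad
  c(n)=\sum_{\substack{m\mid n,\ m\in\cN\\ m\le U}}\mu(m).
\]
Note that $U\ge x^{\delta/2}$.

\begin{lemma}[The linear sums]\label{lem:linear}
We have $\sum_{n\in\cN}c(n)\cA(n)\ll_k\delta\cM$.
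\end{lemma}

\begin{proof}
Let $z_j=z$ for $j\le j_0$, and $z_j=z^{0.99^{j-j_0}}$ for $j>j_0$. Let
$\rho(n)$ be the sum of $\mu(l)$ over the divisors $l=\ell_1\cdots\ell_j$ of
$n$ such that $\ell_1>\dots>\ell_j$ and $\ell_i\le z_i$ for all $i$. These
divisors satisfy $l\le z^{j_0+99}$. On opening $\rho$ and $c$ in
$\sum_n\rho(n)c(n)\cA(n)$, we meet only square-free moduli
$dml\le x^{1/2-\eps}$, each at most $3^{\om(dml)}$ times. By
Proposition~\ref{prop:level}, this sum is $O(X\cL^{-2})$.

Compare $\rho(n)$ with the sum of $\mu(l)$ over all $l\mid n$ composed of primes
at most $z$. Group the missing terms according to the first index $j$ with
$\ell_j>z_j$ and the primes $\ell_1,\dots,\ell_j$. Such a group sums to $\pm1$
if $\ell_j=P^-(n)$, and to zero otherwise. Hence
\[
  |\mathbf 1_{P^-(n)>z}-\rho(n)|
  \le\sum_{j>j_0}\binom{\om(n)}j\mathbf 1_{P^-(n)>z_j}
  \le\sum_{j>j_0}2^{-j}3^{\om(n)}\mathbf 1_{P^-(n)>z_j}.
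\]
Also $|c(n)K(dn)|\le2^k\mu^2(n)4^{\om(n)}$. By \eqref{eq:mean}, the error made
in replacing $\mathbf 1_{P^-(n)>z}$ by $\rho(n)$ is
\[
  \ll_k\frac{VX}{\cL}\sum_{j>j_0}2^{-j}\bigl(0.99^{j-j_0}\theta\bigr)^{-12}
  \ll_k2^{-j_0}\theta^{-12}\cM\ll_k\delta\cM. \qedhere
\]
\end{proof}

Put $y=x^{1/4-\sqrt\delta}$. Call a triple $(p,w,q)\in\cN^3$ \emph{admissible}
if $w$ is prime or $w\le x^{1/20}$, and
\[
  p\ge qx^{2\eps},\qquad x^{2\eps}\le wq/p\le x^{2\delta},\qquad
  w\le y,\qquad x^{1/4+\sqrt\delta}\le q\le x .
\]
With $s$ and $r$ as in the definition of $\cD$, let
\[
  \cE(X)=\sum_s\ \sum_{(p,w,q)\text{ admissible}}
  \Bigl|\sum_rg\left(\frac{rspwq}X\right)K(rspwq)\Bigr|.
\]

\begin{lemma}[Detecting the largest prime]\label{lem:detect}
We have
\[
  \sum_{p_2}\cA(p_2)=O_k(\sqrt\delta\,\cM)+O(\cE(X)).
\]
\end{lemma}

\begin{proof}
The primes appear in Lemma~\ref{lem:linear} with $c(p_2)=1$, so we must bound
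the contribution of the composite $n\in\cN$. Write $n=n_1n_2$, where $n_1$ is
the product of the prime factors not exceeding $y$. Then $\om(n_2)\le2$ and
$c(n)=c(n_1)$. If $1<n_1\le U$, then $c(n)=0$. Three cases remain.

\smallskip
\emph{Case 1: $n_1=1$.} Here $n$ is a product of two primes, the smaller of
which lies in $(y,x^{1/4+\delta}]$. The sum of the reciprocals of the primes in
this interval is $O_k(\sqrt\delta)$. So these $n$ contribute
$O_k(\sqrt\delta\,\cM)$.

\smallskip
\emph{Case 2: $U<n_1\le x^\delta z$ or
$x^{2\delta-7\eps}<n_1\le x^{2\delta+2\eps}$.} By \eqref{eq:mult},
$|K(dn)|\le2^{k+1}|K_{n_1}(dn_2)|$. For fixed $d$ and $n_1$, the upper bound
sieve shows that each reduced class modulo $n_1$ contains
$O_k(X/(dn_1\varphi(n_1)\cL))$ possible values of $n_2$. By \eqref{eq:absmean},
the mean of $|K_{n_1}|$ over these classes is at most $0.9^{\om(n_1)}$. The
contribution is therefore
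\[
  \ll_k\cM\sum_{n_1}\frac{|c(n_1)|\,0.9^{\om(n_1)}}{n_1}.
\]
Since $\sum_{m\mid n_1}\mu(m)=0$, the number $|c(n_1)|$ is at most the number of
divisors $m>U$ of $n_1$. By \eqref{eq:mean}, the sum over the first range is at
most
\[
  \sum_{\substack{U<m\le x^\delta z\\ m\in\cN}}\frac{0.9^{\om(m)}}m
  \sum_{\substack{m'\le z^{j_0+101}\\ m'\in\cN}}\frac1{m'}
  \ll_k\frac{j_0\theta}\delta\,\theta^{-0.9}\cdot j_0
  =j_0^2\delta\ll_k\sqrt\delta .
\]
In the second range we use $|c(n_1)|\le2^{\om(n_1)}$ and \eqref{eq:mean}, which
give $O_k(\eps\delta^{-1}\theta^{-2})=O_k(\delta)$.

\smallskip
\emph{Case 3: $x^\delta z<n_1\le x^{2\delta-7\eps}$ or
$n_1>x^{2\delta+2\eps}$.} We write $p_1n=pwq$ with an admissible triple. In the
first range take $(p,w,q)=(n_2,n_1,p_1)$. By \eqref{eq:ranges},
\[
  \frac pq=\frac n{n_1p_1}\ge x^{2\eps},\qquad
  z^2\le\frac{wq}p=\frac{n_1^2p_1}n\le x^{2\delta}.
\]
In the second range, let $w$ be a prime factor of $n_1$ exceeding
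$x^{2\delta+2\eps}$ if there is one. Otherwise $n_1$ has a divisor in
$(x^{2\delta+2\eps},x^{4\delta+4\eps}]$, and we take this as $w$. Put
$(p,q)=(p_1,n/w)$. Then $p/q=wp_1/n\ge x^{2\eps}$ and $wq/p=n/p_1$. In both
ranges the other conditions for admissibility follow from \eqref{eq:ranges}.

Neither the triple nor $c(n)$ depends on $r$, each triple comes from at most two
pairs $(p_1,n)$, and $c(n)\ll1$. So this case contributes $O(\cE(X))$.
\end{proof}

\begin{lemma}[The bilinear sums]\label{lem:remainder}
If $k\ge5$, then $\cE(X)\ll X\cL^{-1-\eps/3}$. If $k=4$, then
\[
  \int_x^{x^{1+\eps}}\cE(X)\,\frac{dX}{X^2}\ll\cL^{-\eps/3}.
\]
\end{lemma}

\begin{proof}
For $a_0\le a<a_{k-3}$, divide the primes in $(2^a,2^{a+1}]$ into groups with
between $\cL^{0.9}$ and $3\cL^{0.9}$ members. If $k=4$, a \emph{block} $\cB$ is
one of these groups. If $k\ge5$, it is the set of $s$ for which $s_1$ and $s_2$
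lie in given groups and the other $s_i$ are fixed. The blocks partition the
values of $s$. Each lies in an interval $(S,4S]$ and has $B\le\cL^2$ and
$\log L\ll\cL^{0.95}$.

Split $r,w,q$ into dyadic ranges $r\sim R$, $w\sim W$, $q\sim Q$, with
$R\ge x^\eps$. For the ranges containing an admissible triple,
\eqref{eq:sizes} holds, $w\in\cW$, and $p$ satisfies \eqref{eq:P}. The support
of $g$ also forces
\begin{equation}\label{eq:window}
  \frac X{32SRWQ}\le p\le\frac{2X}{SRWQ}.
\end{equation}
Mellin inversion now gives
\begin{equation}\label{eq:mellin}
  \frac{\cE(X)}X\ll\sum_{\cB,R,W,Q}\frac1{SWQ\cL}
  \int_{-\infty}^\infty|\widehat g(i\tau)|\,T\,d\tau ,
\end{equation}
where $T$ is the sum \eqref{eq:T} with
$\gamma_r=r^{-i\tau}\mathbf 1_{r\le x^{2\eps}}$, and $\cP$ is the set of
$p\in\cN$ satisfying \eqref{eq:P} and \eqref{eq:window}.

If $k\ge5$, then \eqref{eq:mean} allows $\lambda\asymp\cL^{-1}$, and
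$\lambda B^2\gg\cL^{2.6}$. If $k=4$, we first integrate \eqref{eq:mellin}
against $dX/X$. Each $p$ satisfies \eqref{eq:window} on a set of $X$ of measure
$O(1)$. So the integral is bounded by the right side of \eqref{eq:mellin} with
the condition \eqref{eq:window} dropped. We may then take $\lambda\asymp1$, and
$\lambda B^2\gg\cL^{1.8}$.

In both cases \eqref{eq:B} holds. There are $O(\cL^3)$ triples $(R,W,Q)$, so
Proposition~\ref{prop:bilinear} and \eqref{eq:V} bound the right side of
\eqref{eq:mellin} by
\[
  \ll\lambda\cL^{-\eps/2}\sum_{\cB}\frac BS
  \ll\lambda\cL^{-\eps/2}\sum_s\frac1s\ll\lambda\cL^{-\eps/3}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\delta$ so small in terms of $k$ that the term $O_k(\sqrt\delta\,\cM)$ in
Lemma~\ref{lem:detect} is at most $\eta\cM/8$ in absolute value. Suppose that
\begin{equation}\label{eq:goodX}
  \cE(X)\le X/\cL .
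\end{equation}
Since $V\to\infty$, we then have $|\sum_{p_2}\cA(p_2)|\le\eta\cM/4$. With
Lemma~\ref{lem:absolute}, this gives
\[
  \sum_{d\in\cD}\sum_{p_2}g\left(\frac{dp_2}X\right)
  \frac{|K(dp_2)|+\sigma K(dp_2)}2\ge\frac\eta8\,\cM .
\]
The terms with $\sigma K(dp_2)<\eta/16$ contribute at most $\eta\cM/16$, and
every term is at most $2^k$. The number of moduli $dp_2\in(X,2X]$ with
$\sigma\Kl(1;dp_2)\ge\eta/16$ is therefore at least
\[
  2^{-k-4}\eta\,\cM\gg\frac{X(\log\log X)^{k-3}}{\log X}.
\]

If $k\ge5$, take $x=X$. Then \eqref{eq:goodX} holds for all large $X$ by
Lemma~\ref{lem:remainder}, and (i) follows.

If $k=4$, the same lemma shows that the set of $X\in[x,x^{1+\eps}]$ where
\eqref{eq:goodX} fails has measure $O(\cL^{1-\eps/3})$ with respect to $dX/X$.
Summing over $x=x_0^{(1+\eps)^j}\le Z$, where $x_0$ is a large constant and
$j\ge0$, we obtain (ii).
\end{proof}

\end{document}
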